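\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\obj}{obj}

\begin{document}

\title{Belief identification by proxy:\\ a proof by reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Tsakas showed that a proxy identifies the belief of an agent with state-dependent utility if and only if her conditional beliefs about the proxy are linearly independent. I give a simpler proof, which obtains both directions from one identity. Every joint belief that fits the data is a state-by-state reweighting of the true one, and it multiplies the belief of interest by the very same weights. Identification therefore fails exactly when there is a nontrivial reweighting, and this is what linear dependence means.
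\end{abstract}

\section{Introduction}

\subsection{Background}

In the tradition of \cite{Savage1954} and \cite{AnscombeAumann1963}, an agent's beliefs are read off her bets. This breaks down when her utility varies with the state. Choices then depend only on products of probabilities and utilities, so one factor can be inflated at the expense of the other \citep{KarniSchmeidlerVind1983,SchervishSeidenfeldKadane1990}.

\cite{Tsakas2023} resolves the difficulty with a \textit{proxy}: an auxiliary variable that has a known distribution, and that the agent does not care about once the state is given. In his leading example, we want to know how likely a wife finds it that her paralyzed husband will recover, and the proxy records whether a clinical trial gives him a drug or a placebo. We can elicit how likely she finds the drug given each health outcome. His main theorem says that such conditional beliefs determine her belief about the state if and only if they are linearly independent.

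\subsection{Contribution}

I prove this theorem, in both directions and under the same assumptions, by a shorter route. Picture the wife's joint belief as a table, with a column for each health outcome and a row for each treatment. The elicited beliefs fix each column up to a positive factor, and the design of the trial fixes the row totals. The belief that we are after is the placebo row divided by its total. Since this total cannot move, rescaling a column rescales the probability of that outcome by the same factor. So her belief is identified exactly when the columns cannot be rescaled without disturbing the row totals, i.e., when they are linearly independent. The formal proof is this paragraph in symbols.

By comparison, the original proof reconstructs the belief in stages. It writes a linear system for the marginal belief over the states, applies a rank criterion, rebuilds the joint belief, and then conditions. For the ``only if'' direction, this route needs two further steps, which are left implicit there: a second solution of the system must be found among the probability vectors, and it must still give a different belief after conditioning. The second step is not automatic (Remark~\ref{R:support}). My proof never solves for the marginal or the joint belief, does not use the rank criterion, and needs no separate converse. The original argument is already short, so the gain is modest: a complete equivalence from a single identity.

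\subsection{Literature}

The model and the theorem are due to \cite{Tsakas2023}, who developed the method in \cite{Tsakas2022} and published it as \cite{Tsakas2025}. His papers survey the other approaches to state-dependent utility. All my comparisons refer to the November 2023 version, which contains the only proof that I have seen; I have not checked the appendix of the journal version.

The ingredients of my argument are familiar. The link between linear independence and identification of mixtures goes back to \cite{Teicher1963} and \cite{YakowitzSpragins1968}, and it underlies the original proof as well as mine. Describing distributions with common conditionals by one weight per state is standard in the literature on label shift \citep{Saerens2002,Lipton2018}. The closest result there is Lemma~1 of \cite{Garg2020}: linear independence identifies the weights, and without it some problem instance is not identified. Also, my identity (\ref{EQ:identity}) is the formula of \cite{Saerens2002} for adjusting a posterior to a new prior, in the case where the normalizing constant is one. What I add is the observation that the proxy's known distribution puts us in exactly this case, once the weights are measured relative to the agent's own belief. None of these results is invoked in the proofs.

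\subsection{Structure of the paper}

Section~\ref{S:problem} sets up the model. Section~\ref{S:main} states and illustrates the theorem. Section~\ref{S:foundations}, which the proof of the theorem does not use, restates identification in terms of preferences. Section~\ref{S:conclusion} closes, and the Appendix contains the proofs.

\section{The identification problem formalized}\label{S:problem}

Let $S$ be a finite set of states, and let $\mu\in\Delta(S)$ be the agent's \textit{actual belief}. As in \citet[Section~2]{Tsakas2023}, $\mu$ has full support. The agent ranks acts $f:S\to Q$, where $Q$ is a convex set of consequences, according to $\sum_s\mu(s)u_s(f_s)$. For any other full-support belief $\tilde\mu$, the utilities $\tilde u_s=u_s\,\mu(s)/\tilde\mu(s)$ give the same ranking. Hence these choices do not reveal $\mu$.

Now add a finite set $T$ of proxy values, and let $\pi\in\Delta(S\times T)$ be the agent's joint belief. Write $\pi_S$ and $\pi_T$ for its marginals, $\pi_T(\cdot|s)$ for the belief about $T$ given $s$, and $\pi_S(\cdot|E)$ for the belief about $S$ given $E\subseteq T$. Tsakas's conditions are as follows.
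\begin{itemize}
\item[$(P_0)$] \textsc{Conditional no stakes:} Given the state, nothing is at stake for the agent in $T$. The formal content that Tsakas gives this condition is that standard mechanisms elicit $\pi_T(\cdot|s)$ for each $s\in S$.
\item[$(P_1)$] \textsc{Uninformative event:} $\mu=\pi_S(\cdot|E)$ for a given $E\subseteq T$ with $\pi_T(E)>0$.
\item[$(P_2)$] \textsc{Objective marginal belief:} $\pi_T$ equals a known distribution $\pi_T^{\obj}$.
\item[$(P_3)$] \textsc{Linear independence:} The family $\bigl(\pi_T(\cdot|s)\bigr)_{s\in S}$ is linearly independent in $\mathbb{R}^T$.
\end{itemize}
Note that $\pi_S(s)\geq\pi_T(E)\mu(s)>0$, so every $\pi_T(\cdot|s)$ is well defined. Under $(P_0)$--$(P_2)$ the analyst knows the conditional beliefs, the event $E$, and the marginal $\pi_T$. Identification has its usual meaning: all beliefs that fit this information give the same answer.

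\begin{definition}\label{D:identification}\textsc{(Identification).}
A belief $\tilde\pi\in\Delta(S\times T)$ is \textit{admissible} if $\tilde\pi_T=\pi_T$ and, for every $s\in S$, we have $\tilde\pi_S(s)>0$ and $\tilde\pi_T(\cdot|s)=\pi_T(\cdot|s)$. The actual belief is \textit{uniquely identified} if $\tilde\pi_S(\cdot|E)=\mu$ for every admissible $\tilde\pi$.\footnote{Nothing changes if $\tilde\pi$ may give some states probability zero, with the conditional beliefs required to agree at the other states. In the proof, $h>-1$ just becomes $h\geq-1$.}
\end{definition}

\section{Main identification result}\label{S:main}

\begin{theorem}[\citealp{Tsakas2023}, Theorem 1]\label{T:main}
Under $(P_0)$--$(P_2)$, condition $(P_3)$ is necessary and sufficient for $\mu$ to be uniquely identified.
\end{theorem}

The proof shows that the beliefs which the analyst cannot rule out are exactly those of the form $(1+h)\mu$, where $h:S\to(-1,\infty)$ satisfies $\sum_s h(s)\pi(s,\cdot)=0$. Here is an illustration.

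\begin{example}\textsc{(The wife's problem).}
Let $E=\{\mbox{placebo}\}$. The left table is the joint belief in Tsakas's example. The right table splits its second state in two.
\begin{center}
\footnotesize
\begin{tabular}{l|cc}
 & recovers & does not\\ \hline
drug & $0.20$ & $0.30$\\
placebo & $0.05$ & $0.45$
\end{tabular}
\qquad
\begin{tabular}{l|ccc}
 & recovers & improves & no change\\ \hline
drug & $0.20$ & $0.15$ & $0.15$\\
placebo & $0.05$ & $0.15$ & $0.30$
\end{tabular}
\end{center}
On the left, the columns are not proportional. So $h=0$, and $\mu=(0.1,0.9)$ is identified. On the right, multiplying the columns by $1.3$, $0.3$ and $1.3$ leaves both row totals at $0.5$. The same three factors turn $\mu=(0.1,0.3,0.6)$ into $(0.13,0.09,0.78)$, which fits the data equally well.
\end{example}

\begin{remark}\textsc{(Computing the belief).}
Bayes' rule gives $\mu(s)/\pi_T(E|s)=\pi_S(s)/\pi_T(E)$. Multiplying by $\pi_T(\cdot|s)$ and summing over $s$ yields
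\[
\sum_{s\in S}\mu(s)\,\frac{\pi_T(\cdot|s)}{\pi_T(E|s)}=\frac{\pi_T}{\pi_T(E)}.
\]
Everything here except $\mu$ is observed, and under $(P_3)$ the solution is unique. So the intermediate stages are not needed for computation either.
\end{remark}

\begin{remark}\label{R:support}\textsc{(Full support).}
Necessity relies on the standing assumption that $\mu$ has full support. Take three states and two proxy values, with $\pi(s_1,t_1)=1/2$, $\pi(s_2,t_2)=\pi(s_3,t_2)=1/4$ and $E=\{t_1\}$. Then $(P_3)$ fails and $\pi_S$ is not identified. Yet every admissible belief puts probability one on $s_1$ given $E$. Thus, showing that $\pi_S$ is not identified does not by itself settle the question for $\mu$.
\end{remark}

\section{Decision-theoretic foundations}\label{S:foundations}

One can also read $(P_0)$ as saying that utility does not depend on $t$, and let the analyst observe the agent's entire preference relation. This leads to the same notion of identification. Say that $(u,\pi)$, with $u=(u_s)_{s\in S}$, \textit{represents} a preference $\succeq$ if $\succeq$ ranks acts $f:S\times T\to Q$ according to $\sum_{s,t}\pi(s,t)u_s(f_{s,t})$.

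\begin{proposition}\label{P:choice}
Assume $(P_1)$ and $(P_2)$, and let $(u,\pi)$ represent $\succeq$.
\begin{itemize}
\item[(a)] For every admissible $\tilde\pi$ there is a $\tilde u$, with each $\tilde u_s$ a positive multiple of $u_s$, such that $(\tilde u,\tilde\pi)$ represents $\succeq$.
\item[(b)] Let $Q$ be the set of lotteries over finitely many prizes, and let each $u_s$ be linear and nonconstant. If $(\tilde u,\tilde\pi)$ represents $\succeq$, each $\tilde u_s$ is linear, and $\tilde\pi_T=\pi_T^{\obj}$, then $\tilde\pi$ is admissible.
\end{itemize}
\end{proposition}

Part (a) is the rescaling from Section~\ref{S:problem}. It shows that when $(P_3)$ fails, no further choices among acts can restore identification. Part (b) is the standard probability-matching argument, in the framework of \cite{AnscombeAumann1963} that Tsakas uses for his own foundations. It shows that the conditional beliefs are indeed revealed by choices.

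\section{Conclusion}\label{S:conclusion}

The identification problem arises because probabilities can be reweighted state by state, with utilities absorbing the change. A proxy adds one constraint on the weights: they must preserve its distribution. Tsakas's theorem follows because linear independence says precisely that only the trivial weights meet this constraint.

\appendix
\numberwithin{equation}{section}

\section{Proofs}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:main}}}]
Keeping the conditional belief at $s$ means multiplying the vector $\pi(s,\cdot)$ by a positive number, say $1+h(s)$. So the admissible beliefs are exactly the functions $\tilde\pi(s,t)=(1+h(s))\pi(s,t)$ with $h>-1$ and
\begin{equation}\label{EQ:relation}
\sum_{s\in S}h(s)\,\pi(s,\cdot)=0,
\end{equation}
as this equation says that $\tilde\pi_T=\pi_T$ (which also makes the total mass one). Since the probability of $E$ is unchanged, $(P_1)$ gives
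\begin{equation}\label{EQ:identity}
\tilde\pi_S(s|E)=\frac{(1+h(s))\,\pi(\{s\}\times E)}{\pi_T(E)}=(1+h(s))\,\mu(s).
\end{equation}
As $\mu$ has full support, identification therefore fails if and only if (\ref{EQ:relation}) has a nonzero solution with $h>-1$. This bound can be dropped, because solutions can be scaled down. And since each $\pi(s,\cdot)$ is a positive multiple of $\pi_T(\cdot|s)$, a nonzero solution exists if and only if $(P_3)$ fails.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{P:choice}}}]
(a) Write $\tilde\pi(s,t)=(1+h(s))\pi(s,t)$ as above, and set $\tilde u_s=u_s/(1+h(s))$. Then $\tilde\pi(s,t)\tilde u_s=\pi(s,t)u_s$ for all $(s,t)$, so every act keeps its value.

\medskip\noindent
(b) Fix $(s,t)$ and lotteries $p,q$ with $u_s(p)>u_s(q)$. Let $f$ pay $p$ at $(s,t)$ and $q$ elsewhere. For $\lambda\in[0,1]$, let $g^\lambda$ pay $\lambda p+(1-\lambda)q$ on $\{s\}\times T$ and $q$ elsewhere. Since $g^1\succ g^0$, the number
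\[
c:=\tilde\pi_S(s)\bigl(\tilde u_s(p)-\tilde u_s(q)\bigr)
\]
is positive, and in particular $\tilde\pi_S(s)>0$. Under $(\tilde u,\tilde\pi)$, the values of $f$ and $g^\lambda$ exceed that of $g^0$ by $c\,\tilde\pi_T(t|s)$ and $c\lambda$ respectively. Hence $\tilde\pi_T(t|s)$ is the unique $\lambda$ with $f\sim g^\lambda$. The same argument applies to $(u,\pi)$, so $\tilde\pi_T(t|s)=\pi_T(t|s)$. Finally, $\tilde\pi_T=\pi_T$ by $(P_2)$.
\end{proof}

\end{document}
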